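\documentclass{elsart}

\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{The end of inspiral of irrotational compact stars: mass shedding for any equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frequency at which an inspiralling neutron star starts to lose matter carries information on its radius. In general relativity it has been obtained by extrapolating numerical sequences, one equation of state at a time. We derive it analytically. For an irrotational binary with helical symmetry and any cold equation of state, we prove that the mass-shedding cusp is a stagnation point of the flow and a critical point of the norm of the Killing vector. This gives the exact condition $z\sqrt{1-2m/R}=V_L$. Here $m/R$ is the compactness of the isolated star, $z$ is its redshift factor in the binary, and $V_L$ is the Killing norm at the inner Lagrange point. We evaluate the condition at second post-Newtonian order for any mass ratio and obtain its leading tidal correction. For equal masses, without the tidal term, it reads $m/R=\frac{11}{8}x-\frac{113}{96}x^2+\frac{49}{48}x^3$, where $x=(\pi Mf)^{2/3}$, $M$ is the total mass and $f$ is the gravitational wave frequency. For two $1.35\,M_\odot$ stars and three nuclear equations of state this gives $890$--$1490$~Hz. With no adjustable parameter, these values are within $4\%$ of the empirical fit to extrapolated sequences. We also show that two identical Newtonian stars reach the mass-shedding limit only at contact, contrary to what extrapolations had suggested.
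\end{abstract}

\end{frontmatter}

\section{Introduction}

The last orbits of a neutron star binary are a probe of the equation of state (EOS) of dense matter. They are commonly described by a sequence of quasi-equilibrium configurations of fixed baryon mass. Along such a sequence the inspiral can end in two ways: by an {\it orbital instability}, at a turning point of the binding energy, or at the {\it mass-shedding limit}, where the surface develops a cusp and the enthalpy gradient vanishes there \cite{GGTMB01}. Gondek-Rosi\'nska et al.\ \cite{GR07} studied two $1.35\,M_\odot$ stars with six EOS. They found the first ending for strange quark stars, at a gravitational wave frequency of $1100$--$1460$~Hz, and the second for neutron stars, at $800$--$1230$~Hz (see also \cite{Bejger05,LGG05,GL08}).

The spectral codes used in these studies cannot represent a cusp. In the survey of 160 sequences by Taniguchi and Shibata \cite{TS10}, the computations stop when the enthalpy gradient facing the companion is still about $0.6$ of its polar value. The limit is then found by extrapolation and summarized by the fit
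\begin{equation}
M\Omega=B\,C^{3/2}\,(1+1/q)^{3/2}q^{1/2}. \label{fit}
\end{equation}
Here $M$ is the total mass, $\Omega$ the orbital angular velocity, $q\le1$ the mass ratio and $C$ the compactness of the lighter star. The form of (\ref{fit}) comes from a Newtonian estimate. The constant is empirical: $B\simeq0.260$ for equal masses, while $B=0.270$ is adopted for $0.71<q\le1$. The same procedure is used for black hole--neutron star binaries (see Ref.~\cite{KST21} for a review). The characteristic frequencies of dynamical simulations are also given as fits \cite{Bernuzzi14,Gao26}.

For synchronized stars the limit is fixed by the Roche potential, whose post-Newtonian (PN) corrections have been studied in \cite{RPL05,Zhang26}. The surface of an irrotational star is not an equipotential. Its cusp has been called an inner Lagrange point \cite{USE00}, with the Roche lobe understood in a generalized sense that includes the internal flow \cite{EU99}. This flow has been thought to make even identical stars shed mass while still detached \cite{TGB01,TG03}.

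In this paper we show that the internal flow drops out of the mass-shedding condition exactly. We combine this fact with the first law of binary mechanics \cite{FUS02,LBW12} and obtain a relation between frequency and compactness that replaces (\ref{fit}) and contains no fitted constant. We assume helical symmetry, and irrotational flow, which is appropriate for matter of low viscosity \cite{BC92,Koch92}. The exact condition applies both to PN spacetimes and to the Isenberg-Wilson-Mathews (IWM) approximation used in \cite{GR07,TS10}. We set $G=c=1$.

\section{Equations of state and stellar models}

The matter is a perfect fluid with an arbitrary EOS at zero temperature. Its density may vanish at the surface, as in a neutron star, or stay finite there, as in a strange star. We denote by $h$ the enthalpy per baryon divided by its value at zero pressure, so that $h=1$ on the surface and $h>1$ inside. The baryon mass $M_{\rm B}$ is the baryon number times the same zero-pressure value.

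Star $A=1,2$ is labelled by the gravitational mass $m_A$ and areal radius $R_A$ that it has in isolation. Star 1 is the one that sheds mass. We write
\begin{equation}
\begin{gathered}
M=m_1+m_2,\qquad X_A=m_A/M,\qquad \nu=X_1X_2,\qquad q=m_1/m_2,\\
C=m_1/R_1,\qquad x=(M\Omega)^{2/3},\qquad f=\Omega/\pi .
\end{gathered}
\end{equation}

As examples we take the six $1.35\,M_\odot$ models of \cite{GR07}. Three are neutron stars, built on the nuclear EOS {\bf GNH3}, {\bf APR} and {\bf BPAL12}. Three are strange stars, built on the MIT bag models {\bf SQSB40}, {\bf SQSB60} and {\bf SQSB56}. Their radii, taken from \cite{Bejger05,GL08}, are listed in Table~\ref{tab1}.

\section{Analytical method}

Let $k$ be the helical Killing vector, normalized as $\partial_t+\Omega\,\partial_\varphi$ in the inertial frame. In co-orbiting coordinates $k=\partial_t$, and near the stars the metric is
\begin{equation}
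ds^2=-V^2(dt+A_i\,dy^i)^2+\gamma_{ij}\,dy^idy^j ,\qquad V^2=-k_ak^a>0 .
\end{equation}
We take $V$, $A_i$ and $\gamma_{ij}$ to be of class $C^1$, which allows for a density jump at the surface. For an irrotational flow with four-velocity $u^a$ one has $hu_a=\nabla_a\Psi$, with $\Psi=-\mu t+\phi(y)$ \cite{Shibata98,Teukolsky98}. The Bernoulli constant $\mu=-hu_ak^a$ is uniform in each star. In terms of $p_i=\partial_i\phi+\mu A_i$, the normalization $u_au^a=-1$ reads
\begin{equation}
h^2=\mu^2/V^2-|p|^2,\qquad |p|^2=\gamma^{ij}p_ip_j . \label{bern}
\end{equation}
The streamlines obey $\dot y^i=\gamma^{ij}p_j$. The dot is $d/d\tau$, where $h\,d\tau$ is the element of proper time. Differentiating (\ref{bern}) and using $\partial_jp_i-\partial_ip_j=\mu(\partial_jA_i-\partial_iA_j)$, we get the Euler equation
\begin{equation}
\dot p_i=\tfrac12\,\partial_i\!\left(\mu^2/V^2-h^2\right)-\tfrac12\,p_jp_l\,\partial_i\gamma^{jl}
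+\mu\,\dot y^j(\partial_jA_i-\partial_iA_j). \label{euler}
\end{equation}

We call a surface point $Q$ a {\it cusp} if the following conditions hold near $Q$.
\begin{itemize}
\item[(a)] The star lies inside a cone with vertex $Q$ and half-angle less than $90^\circ$.
\item[(b)] Any two points of the star can be joined inside it by a path no longer than a fixed multiple of their distance. This is true, for instance, of a convex star.
\item[(c)] Inside the star $\phi$ is of class $C^2$ and $\nabla h$ is bounded, and streamlines do not leave the star in either direction of time.
\end{itemize}
The star is at the {\it mass-shedding limit} if, in addition, $\nabla h\to0$ at $Q$. This is the usual definition \cite{GGTMB01,TS10}, with the regularity made explicit. We assume no bound on the velocity gradient, which may diverge at a corner.

{\it At a cusp the fluid is at rest in the co-orbiting frame, so that $V(Q)=\mu$. At the mass-shedding limit one also has $\nabla V(Q)=0$.}

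To prove this, put $Q$ at $y=0$. Linear changes of $y^i$ and $t$ give $\gamma_{ij}(0)=\delta_{ij}$ and $A_i(0)=0$. By (\ref{bern}) and (\ref{euler}), $\dot y$ and $\ddot y$ are bounded near $Q$. Take points $y_n\to0$ inside the star, and pass to a subsequence along which the velocities converge to a vector $e$. The streamline through $y_n$ is $y_n+\tau\dot y_n+O(\tau^2)$, uniformly in $n$, on a fixed interval around $\tau=0$. Hence the closure of the star contains points $\tau e+O(\tau^2)$ for both signs of $\tau$. Both $e$ and $-e$ then lie in the closed cone of (a), so $e=0$. Equation (\ref{bern}) gives $|e|^2=\mu^2/V(Q)^2-1$, and therefore $V(Q)=\mu$. This step is the analogue of Stokes' observation that the fluid is at rest at the sharp crest of a steady water wave \cite{Stokes}.

Since $h\ge1$, it follows that $|p|^2\le\mu^2/V^2-1=O(|y|)$. Together with $A_i=O(|y|)$ this gives
\begin{equation}
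|p|=O(|y|^{1/2}),\qquad |\nabla\phi|=O(|y|^{1/2}). \label{half}
\end{equation}
Suppose now that $\nabla h\to0$ at $Q$, and let $g$ be the value of $\frac12\nabla(\mu^2/V^2)$ at $Q$. By (\ref{euler}) and (\ref{half}), $\ddot y\to g$ as $y\to0$. For small $T$, take a streamline that is within a distance $T^3$ of $Q$ at $\tau=0$. Its speed there is $O(T^{3/2})$. Since its acceleration is bounded, it stays within $O(T^2)$ of $Q$ for $|\tau|\le T$. On this interval, uniformly as $T\to0$,
\begin{equation}
\dot y=g\tau+o(T),\qquad y=\tfrac12 g\tau^2+o(T^2). \label{parab}
\end{equation}
We compute the change of $\phi$ between the two ends in two ways. Along the streamline,
\begin{equation}
\phi(y(T))-\phi(y(-T))=\int_{-T}^{T}\left(|p|^2-\mu A_i\dot y^i\right)d\tau=\tfrac23|g|^2T^3+o(T^3).
\end{equation}
On the other hand, (\ref{parab}) shows that the ends are a distance $o(T^2)$ apart. By (b) they are joined by a path of length $o(T^2)$, on which $|\nabla\phi|=O(T)$ by (\ref{half}). The change of $\phi$ is therefore $o(T^3)$. Hence $g=0$, which completes the proof.

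The cusp is thus a Lagrange point in the ordinary sense: a free particle can stay at rest there in the co-orbiting frame. With the usual reflection symmetries of the binary it lies on the line of centres, facing the companion. We denote by $V_L$ the value of $V$ at this inner Lagrange point.

We next relate $\mu$ to the isolated star. The first law of Friedman, Ury\=u and Shibata \cite{FUS02} holds for neighbouring PN or IWM equilibria, of mass $M_{\rm ADM}$ and angular momentum $J$. At zero temperature, with $u^a=u^t(k^a+v^a)$ and $\Delta$ the Lagrangian variation, it reads
\begin{equation}
\delta M_{\rm ADM}-\Omega\,\delta J=\int\left[\frac{h}{u^t}\,\Delta dM_{\rm B}+v^a\Delta(hu_a\,dM_{\rm B})\right].
\end{equation}
For a potential flow the term $v^a\nabla_a(\Delta\Psi)\,dM_{\rm B}$ integrates to zero by baryon conservation. Moreover $h/u^t+hu_av^a=\mu$. The right-hand side is therefore $\sum_A\mu_A\,\delta M_{{\rm B},A}$. For an isolated star, (\ref{bern}) at the surface gives $\mu=\sqrt{1-2C}$, so that $dm_1=\sqrt{1-2C}\,dM_{{\rm B},1}$. Regarding $F=M_{\rm ADM}-\Omega J$ as a function of $(\Omega,m_1,m_2)$, we obtain
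\begin{equation}
\mu_1=z\sqrt{1-2C},\qquad z=\partial F/\partial m_1 . \label{zdef}
\end{equation}
At the end of a sequence $z$ is understood as a limit. For point masses it is the redshift factor of \cite{LBW12}. {\it For any EOS and any mass ratio, an irrotational star at the mass-shedding limit therefore satisfies}
\begin{equation}
z\,\sqrt{1-2C}=V_L . \label{exact}
\end{equation}

Both $z$ and $V_L$ are determined by the field outside the stars. The shape of the strongly deformed envelope enters only through the multipole moments that it carries. We first keep only the masses and work at 2PN order. The tidal moments are restored afterwards.

The known 2PN binding energy \cite{Blanchet14} and the relation $\partial F/\partial\Omega=-J$ give
\begin{equation}
F/M=1-\tfrac32\nu x-\tfrac18\nu(9+\nu)x^2-\tfrac1{48}\nu(81-57\nu+\nu^2)x^3 .
\end{equation}
Hence, as in \cite{LBW12},
\begin{align}
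z={}&1-\tfrac12(3X_2-\nu)x-\tfrac1{24}(27X_2+9\nu+6\nu X_2-5\nu^2)x^2\nonumber\\
&-\tfrac1{16}(27X_2+27\nu-38\nu X_2+19\nu^2+\nu^2X_2-\nu^3)x^3 . \label{z}
\end{align}

To find $V$ we add a test particle as a third body, as was done in \cite{RPL05}. We use the 2PN three-body Hamiltonian in ADM coordinates \cite{Schafer87}, in the corrected form of Eqs.~(1), (2) and (A1) of \cite{LN08}. Place the particle between the stars, at distances $r_1$ and $r_2$ from their centres, with $r_1+r_2=d$. Let all momenta lie in the orbital plane, perpendicular to the line of centres. Per unit mass they are $w_1$ and $w_2$ for the stars and $w$ for the particle. All products of a momentum with a separation vector vanish, and the perimeter of the three-body triangle is $2d$. We set $U=m_1/r_1+m_2/r_2$ and use $d/(r_1r_2)=1/r_1+1/r_2$. The coefficient of the test mass in the Hamiltonian is then $1+\frac12w^2-U+H_1+H_2$, where
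\begin{align}
H_1={}&-\frac{w^4}{8}-\sum_A\frac{m_A}{2r_A}\left(3w^2+3w_A^2-7ww_A\right)+\frac{U^2}{2}+\frac{m_1m_2}{r_1r_2},\label{H1}\\
H_2={}&\frac{w^6}{16}-\frac{U^3}{4}+\sum_A\frac{m_A}{8r_A}\left(5w^4+5w_A^4-13w^2w_A^2\right)\nonumber\\
&+\sum_A\frac{m_A^2}{4r_A^2}\left(10w^2+19w_A^2-27ww_A\right)\nonumber\\
&+\sum_A\frac{m_1m_2}{2r_Ad}\left(12w^2+12w_A^2+3w_{A'}^2-28ww_A\right)\nonumber\\
&-\frac{m_1m_2}{4d^2}\left[3w^2-8w(w_1+w_2)+w_1^2+w_2^2+6w_1w_2\right]\nonumber\\
&-\frac{m_1m_2}{d}\left[\frac{3M}{2r_1r_2}+\sum_A\frac{3m_A}{4r_A^2}+\frac{3U}{2d}-\frac{M}{2d^2}\right],\label{H2}
\end{align}
and $A'$ denotes the companion of $A$. The circular orbit of the two-body part of the same Hamiltonian is
\begin{equation}
\begin{gathered}
M/d=x(1+a_1x+a_2x^2),\qquad -w_1/X_2=w_2/X_1=x^{1/2}(1+b_1x),\\
a_1=1-\tfrac13\nu,\qquad a_2=\tfrac54-\tfrac{43}{24}\nu,\qquad b_1=\tfrac52-\tfrac16\nu ,
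\end{gathered}\label{orbit}
\end{equation}
with star 1 at a distance $d\,[X_2+\frac78\nu(X_1-X_2)x^2]$ from the rotation axis. Let $s_A=r_A/d$ and $\eta=s_1-X_2$. A co-orbiting particle has the coordinate velocity $v=\Omega d\,[\eta-\frac78\nu(X_1-X_2)x^2]$, and its Lagrangian per unit mass is $-V$. A Legendre transformation in $w$ then gives, to 2PN order,
\begin{equation}
V=1-\tfrac12v^2-U+\left[H_1+H_2-\tfrac12(\partial H_1/\partial w)^2\right]_{w=v}.
\end{equation}
We insert (\ref{orbit}) and use the abbreviations
\begin{equation}
u=\frac{X_1}{s_1}+\frac{X_2}{s_2},\qquad \sigma=\frac1{s_1s_2},\qquad \bar u=\sigma-u,\qquad \epsilon=\frac1{s_2}-\frac1{s_1}.
\end{equation}
The result is $V=1-V_0x+V_1x^2+V_2x^3$, with
\begin{align}
V_0={}&u+\tfrac12\eta^2,\label{V0}\\
V_1={}&a_1(\eta^2-u)-\tfrac18\eta^4-\tfrac32u\eta^2+\tfrac12u^2+\nu\left(\tfrac72\epsilon\eta-\tfrac32\bar u+\sigma\right),\\
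V_2={}&\left(a_2-\tfrac32a_1^2\right)\eta^2+\tfrac78\nu(X_1-X_2)\eta-a_2u\nonumber\\
&+a_1\left(\tfrac12\eta^4+\tfrac32u\eta^2+u^2-\tfrac32\nu\bar u+2\nu\sigma\right)+b_1\nu\left(\tfrac72\epsilon\eta-3\bar u\right)\nonumber\\
&+\hat H_2-\tfrac18\left(\eta^3+6u\eta-7\nu\epsilon\right)^2 .\label{V2}
\end{align}
Here $\hat H_2$ is (\ref{H2}) evaluated at $m_A=X_A$, $r_A=s_A$, $d=M=1$, $w=\eta$, $w_1=-X_2$ and $w_2=X_1$.

Let a prime denote $d/ds_1$, with $s_2=1-s_1$. Since $V_0''=1+2\sum_AX_A/s_A^3>0$, the equation $V_0'=0$ has a single root in $(0,1)$. It is the Newtonian Lagrange point, given by
\begin{equation}
q=\frac{s_1^3\,(1+s_2+s_2^2)}{s_2^3\,(1+s_1+s_1^2)} . \label{root}
\end{equation}
The maximum of $V$ along the line is displaced from this root by $xV_1'/V_0''+O(x^2)$. Its value is
\begin{equation}
V_L=1-V_0x+V_1x^2+\tilde V_2x^3,\qquad \tilde V_2=V_2+\frac{(V_1')^2}{2V_0''}, \label{VL}
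\end{equation}
with all functions taken at the root (\ref{root}). Unlike the position of the Lagrange point, the function $V_L(x)$ is gauge invariant.

For equal masses we have $s_A=\frac12$, $\eta=\epsilon=V_1'=0$, $u=\bar u=2$ and $\sigma=4$. Then $\hat H_2=-\frac{31}{64}$ and $V_2=-\frac{77}{48}+\frac{77}{16}-\frac{59}{16}-\frac{31}{64}$, so that
\begin{equation}
V_L=1-2x+\tfrac5{12}x^2-\tfrac{185}{192}x^3,\qquad
z=1-\tfrac58x-\tfrac{259}{384}x^2-\tfrac{1069}{1024}x^3 . \label{equal}
\end{equation}

These expressions pass two independent tests. The first is the limit $X_1\to0$, $s_2\to1$. The terms of $V$ linear in $X_1/s_1$ then add up to $-(m_1/\ell)(1-\frac32x-\frac98x^2)$, where $\ell=Ms_1/x$ is the proper distance from star 1. This is the potential of the star multiplied by the redshift $\sqrt{1-3x}$ of a circular Schwarzschild orbit, as the equivalence principle requires. The second test is a change of gauge. At the centre of an equal-mass binary, the harmonic-coordinate metric of \cite{BFP98} gives $-g_{00}=1-4\gamma+\frac{17}2\gamma^2-\frac{659}{32}\gamma^3$. Here $\gamma=x(1+\frac{11}{12}x-\frac{17}{48}x^2)$ is $M$ divided by the harmonic separation. Thus $-g_{00}=1-4x+\frac{29}6x^2-\frac{115}{32}x^3$, which agrees with $V_L^2$ from (\ref{equal}).

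Finally we restore the induced quadrupoles, at Newtonian order and in linear response. On the line of centres, one quarter of the tidal field comes from its static part and three quarters from the part of frequency $2\Omega$. In terms of the frequency-dependent Love number $k_2(\omega)$ (see \cite{Lai94} for dynamical tides), we therefore define for each star
\begin{equation}
\bar k=\tfrac14k_2(0)+\tfrac34k_2(2\Omega),\qquad \lambda=\tfrac23\bar kR^5 .
\end{equation}
Star $A$ adds $3\lambda_Am_{A'}/(d^3r_A^3)$ to $U$ and $9\lambda_Am_{A'}^2/d^7$ to the mutual attraction. At fixed $\Omega$ the separation grows by $\delta d/d=3\sum_A\lambda_Am_{A'}/(m_Ad^5)$, which changes $V$ by $x(u-\eta^2)\,\delta d/d$. The displacement of the Lagrange point has no effect at first order. Since $F$ is stationary in equilibrium, its change is the tidal term $-\frac32\sum_A\lambda_Am_{A'}^2/d^6$ evaluated on the unperturbed orbit. Thus
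\begin{equation}
\delta V_L=-\frac{3x^6}{M^5}\sum_A\lambda_AX_{A'}\left(\frac1{s_A^3}-\frac{u-\eta^2}{X_A}\right),\qquad
\delta F=-\tfrac32\,\Omega^4\sum_A\lambda_AX_{A'}^2 . \label{tide}
\end{equation}

\section{Results}

Condition (\ref{exact}) is equivalent to $C=\frac12(1-V_L^2/z^2)$. Inserting (\ref{z}), (\ref{VL}) and (\ref{tide}), we obtain for any mass ratio
\begin{equation}
C=c_1x-c_2x^2+c_3x^3+\delta C,\qquad \delta C=\frac{\partial\,\delta F}{\partial m_1}-\delta V_L . \label{general}
\end{equation}
The coefficients $c_i$ depend on $q$ only, and some values are given in Table~\ref{tab2}. For equal masses (\ref{equal}) gives $V_L/z=1-\frac{11}8x+\frac{89}{384}x^2-\frac{719}{1024}x^3$. {\it Apart from the tidal term, the mass-shedding frequency of two identical irrotational stars is given at 2PN order, for every EOS, by}
\begin{equation}
C=\frac{11}{8}\,x-\frac{113}{96}\,x^2+\frac{49}{48}\,x^3,\qquad
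f=23.94\,x^{3/2}\left(\frac{2.7\,M_\odot}{M}\right){\rm kHz}. \label{main}
\end{equation}
The polynomial is increasing, so it has one root for each $C$. Read in the other direction, it gives the stellar radius from the frequency and the mass. Its first term corresponds to $d=11R_1/4$, as in the classical Roche model of centrally condensed stars.

For identical stars the tidal term is $\delta C=\frac38(1-\kappa/16)\lambda x^6/m_1^5$, where $\kappa=\partial\ln\lambda/\partial\ln m_1$ at fixed $\Omega$. At leading order $x=8C/11$, and the frequency changes by
\begin{equation}
\frac{\delta f}{f}=-\frac3{11}\left(\frac8{11}\right)^5\left(1-\frac{\kappa}{16}\right)\bar k\simeq-0.055\left(1-\frac{\kappa}{16}\right)\bar k . \label{df}
\end{equation}
Using the relativistic value of $x$ instead would roughly double this coefficient, which indicates the size of the PN corrections to it. Neutron stars have static Love numbers of about $0.1$ \cite{PPL10}. For $\bar k=0.1$--$0.2$ the shift is then of order $1$--$2\%$. This explains why the numerical results depend on the EOS almost entirely through the compactness.

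\begin{table}
\caption{Gravitational wave frequencies (Hz) for two $1.35\,M_\odot$ stars. The columns N, 1PN and 2PN are the roots of (\ref{main}) with one, two and three terms. ``Fit'' is (\ref{fit}) with $B=0.260$. The last column is the final orbit of \cite{Bejger05} for neutron stars and the turning point of \cite{GL08} for strange stars.}
\label{tab1}
\begin{center}
\begin{tabular}{lccccccc}
\hline
EOS & $R$ [km] & $C$ & N & 1PN & 2PN & Fit & Sequence\\
\hline
GNH3   & 14.26 & 0.1398 & 776  & 903  & 888  & 920  & 806\\
APR    & 11.35 & 0.1756 & 1093 & 1335 & 1295 & 1296 & 1132\\
BPAL12 & 10.45 & 0.1908 & 1237 & 1546 & 1489 & 1467 & 1270\\
\hline
SQSB40 & 12.09 & 0.1648 & 993  & 1195 & 1165 & --   & 1134\\
SQSB60 & 10.68 & 0.1867 & 1198 & 1487 & 1435 & --   & 1390\\
SQSB56 & 10.35 & 0.1925 & 1254 & 1570 & 1511 & --   & 1467\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}
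\caption{The Lagrange point (\ref{root}) and the coefficients of (\ref{VL}) and (\ref{general}). The last column is the constant $B$ of (\ref{fit}) implied by (\ref{general}) at $C=0.16$, without the tidal term.}
\label{tab2}
\begin{center}
\begin{tabular}{ccccccccc}
\hline
$q$ & $s_1$ & $V_0$ & $V_1$ & $\tilde V_2$ & $c_1$ & $c_2$ & $c_3$ & $B$\\
\hline
1.0 & 0.500 & 2.000 & 0.417 & $-0.964$ & 1.375 & 1.177 & 1.021 & 0.256\\
0.8 & 0.477 & 1.997 & 0.401 & $-0.966$ & 1.287 & 1.055 & 0.946 & 0.265\\
0.7 & 0.463 & 1.993 & 0.378 & $-0.969$ & 1.231 & 0.975 & 0.892 & 0.270\\
0.5 & 0.429 & 1.973 & 0.279 & $-0.986$ & 1.084 & 0.763 & 0.744 & 0.281\\
\hline
\end{tabular}
\end{center}
\end{table}

In Table~\ref{tab1} we apply (\ref{main}) to the models of Section 2. For the three nuclear EOS the limit lies between $890$ and $1490$~Hz, within $4\%$ of the equal-mass fit of \cite{TS10}. The final orbits of \cite{Bejger05} are $9$--$15\%$ lower, as expected of sequences that must stop before the cusp forms. We therefore read them, and the range $800$--$1230$~Hz of \cite{GR07}, as lower estimates of the mass-shedding frequency. For strange stars, all three published turning points lie $3\%$ below the root of (\ref{main}). The two endings of the inspiral thus occur close to one curve in the compactness--frequency plane.

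Relation (\ref{general}) also accounts for the empirical constant in (\ref{fit}) and shows how it varies. For equal masses $B$ rises from $(4/11)^{3/2}=0.219$ in the Newtonian limit to $0.251$ at $C=0.14$ and $0.264$ at $C=0.19$. At $C=0.16$ it rises from $0.256$ at $q=1$ to $0.270$ at $q=0.7$ (Table~\ref{tab2}). These numbers are to be compared with the fitted values $0.260$ and $0.270$. The excess over the Newtonian value that was noted in \cite{TS10} is mainly a 1PN effect.

The result of Section 3 also bears on whether the stars are detached at the limit. {\it In Newtonian gravity, two identical irrotational stars whose density does not increase with distance from the line of centres can be at the mass-shedding limit only if they touch.} No multipole expansion is needed here. The proof of Section 3 applies with $\mu^2/V^2-h^2$ replaced by a constant minus twice the sum of the Roche potential and the Newtonian specific enthalpy. It shows that each cusp is a critical point of the Roche potential of the actual mass distribution. Now cut the stars into thin slices perpendicular to the line of centres. Each slice is a superposition of uniform plates that are star-shaped about the line. The axial pull of such a plate is its surface density times the solid angle that it subtends, and this angle decreases as the field point recedes along the line. The gravitational potential is therefore concave on the gap between the stars, and the centrifugal term makes the Roche potential strictly concave. It has at most one critical point on the closed gap, so the two cusps coincide. The same conclusion holds in the PN field above, because $V_0''>0$.

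In \cite{TGB01,TG03} a detached mass-shedding limit was inferred by extrapolation, and in \cite{TGB01} it was related to the gradient of the kinetic term in the Bernoulli equation. By (\ref{bern}) this gradient tends to zero at the cusp when $\nabla h$ and $\nabla V$ do. If a detached cusp does form on an equal-mass sequence, the enthalpy gradient cannot tend to zero there, just as the pressure gradient does not at the crest of Stokes' wave. Such a cusp still has $\mu_1=V(Q)\le V_L$. By (\ref{zdef}), and to the accuracy of (\ref{main}), {\it no cusp of either kind can occur above the frequency (\ref{main}).}

The internal flow does change the shape of the cusp. Suppose that the density vanishes at the surface, and that $h$ and $V$ are of class $C^2$ and $p_i$ of class $C^1$ up to $Q$. Take $y_1$ along the line of centres and $y_3$ along the rotation axis. At leading order the reflection symmetries give
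\begin{equation}
p=(\alpha y_2,\ \beta y_1,\ 0),\qquad V^2/\mu^2=1-K_1y_1^2+K_2y_2^2+K_3y_3^2 ,
\end{equation}
where $\alpha-\beta=\mu(\partial_2A_1-\partial_1A_2)$ is twice the local angular velocity of the co-orbiting frame. By (\ref{bern}) the surface is the cone
\begin{equation}
(K_1-\beta^2)\,y_1^2=(K_2+\alpha^2)\,y_2^2+K_3\,y_3^2 .
\end{equation}
The flow is tangent to it when $(K_1-\beta^2)\alpha=(K_2+\alpha^2)\beta$. It is then divergence-free and tangent to every level surface of $h$, so baryon conservation holds at this order for any EOS. For equal Newtonian point masses $K_i=(17,7,8)\,\Omega^2$ and $\alpha=\beta+2\Omega$. The ratio $b=\beta/\Omega$ then solves $b^3+3b^2-3b-17=0$, whose only real root is $2.135$. The half-angles of the cusp are $35.7^\circ$ in the orbital plane and $51.3^\circ$ in the meridional plane. For synchronized stars they are $57.3^\circ$ and $55.6^\circ$.

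Some limits of these results should be kept in mind. Equation (\ref{exact}) is exact, but it is a necessary condition: we have not proved that a given sequence extends to a cusp. Equations (\ref{general}) and (\ref{main}) are truncated expansions, and we have estimates of their errors but no bounds. The 2PN term changes the frequency by $2$--$4\%$, which suggests about $1\%$ for the next order. The IWM approximation, used in the numerical work with which we compare, departs from general relativity at 2PN order. Higher multipoles and nonlinear tides have been omitted. They matter most for strange stars, whose tidal correction may be as large as the $3\%$ gap in Table~\ref{tab1}. Our calculation therefore does not decide whether an orbital instability precedes mass shedding for a given EOS. If it does, the inspiral ends below the frequency found here. The radial infall, which is absent from any quasi-equilibrium description, still requires dynamical simulations.

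\end{document}
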